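\documentclass[12pt,english,a4paper]{smfart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{smfthm}
\usepackage[headings]{fullpage}
\usepackage{amssymb}

\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\BC}{\operatorname{BC}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\bigO}{\operatorname{O}}
\newcommand{\dcroc}[1]{[\![ #1 ]\!]}
\newcommand{\dpar}[1]{(\!( #1 )\!)}
\newcommand{\efont}{\mathbf{E}}
\newcommand{\et}{\widetilde{\mathbf{E}}}
\newcommand{\Ga}{\widehat{\mathbf{G}}_{\mathrm{a}}}
\newcommand{\Gm}{\widehat{\mathbf{G}}_{\mathrm{m}}}
\newcommand{\Gmt}{\widetilde{\mathbf{G}}_{\mathrm{m}}}
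\newcommand{\lie}{\mathfrak{g}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\phi}{\varphi}

\title[The perfectoid commutant of automorphisms of formal groups]{The perfectoid commutant \\ of automorphisms of formal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $G$ be a simple formal group of dimension $d$ and height $h$ over a perfect field of characteristic $p$, and let $\Gamma$ be a closed subgroup of $\Aut(G)$. We prove that the commutant of $\Gamma$, taken in the completed perfection of the function field of $G$, consists of quasi-endomorphisms of $G$ if and only if $\dim \Gamma > h-d$. The case of the full automorphism group of a Lubin-Tate group is due to Berger and Rozensztajn. For arbitrary formal groups of finite height, we give a criterion under which all equivariant perfectoid maps are polynomial.
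\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be any prime, let $k$ be a perfect field of characteristic $p$, and let $G$ be a formal group over $k$ of dimension $d \geq 1$ and height $h$. Our formal groups are commutative and, apart from $\Ga$, of finite height. Fix coordinates $Y=(Y_1,\dots,Y_d)$ on $G$, and let $\val$ be the order of vanishing at the origin on $k\dcroc{Y}$. The completion of the fraction field of $k\dcroc{Y}$ for $\val$ is $\efont = k(Y_2/Y_1,\dots,Y_d/Y_1)\dpar{Y_1}$. Let $\et$ be the completion of $\cup_{n \geq 0} \efont^{1/p^n}$. It contains the ring of perfectoid power series in $Y$, and is the fraction field of that ring if $d=1$.

If $H$ is a formal group over $k$, let $H(\et)$ be its group of points in the maximal ideal of $\et$. This is a $\Qp$-vector space containing $\Hom(G,H)[1/p]$. A closed subgroup $\Gamma$ of $\Aut(G)$ is a $p$-adic Lie group, and it acts on $\et$ by substitution. Its \emph{perfectoid commutant} is the set of $u \in G(\et)$ such that $u \circ \gamma = \gamma \circ u$ for all $\gamma \in \Gamma$.

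\begin{enonce*}{Question}
For which $\Gamma$ is the perfectoid commutant contained in $\End(G)[1/p]$?
\end{enonce*}

For ordinary power series, small groups are enough. When $d=1$, Lubin and Sarkis (\cite{LS07}, theorem 6) showed that the centralizer of one nontorsion automorphism among the invertible series lies in $\Aut(G)$. Chai's rigidity theorem \cite{C08} is a result of the same kind in any dimension. For perfectoid series, the question was studied when $G$ is the reduction of a Lubin-Tate group of a finite extension $F$ of $\Qp$, and $\Gamma = \OO_F^\times$. Berger and Rozensztajn treated $\Gm$ in \cite{BR22}. Berger (\cite{B22}, theorem A) proved for every $F$ that the elements of valuation $1$ of the commutant are the $[a](Y)$ with $a \in \OO_F^\times$. The condition on the valuation was removed, for $p \neq 2$, in theorem C of \cite{BR25}.

We answer the question for every $\Gamma$ when $G$ is \emph{simple}, by which we mean isoclinic with $\gcd(d,h)=1$. This includes all groups of dimension $1$.

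\begin{enonce*}{Theorem A}
Let $G$ be simple and let $\Gamma$ be a closed subgroup of $\Aut(G)$.
\begin{enumerate}
\item If $\dim \Gamma > h-d$, the perfectoid commutant of $\Gamma$ is the centralizer of $\Gamma$ in $\End(G)[1/p]$.
\item If $\dim \Gamma \leq h-d$, it contains an element $u$ with $\val(u-Y) \geq 2$ whose coordinates do not all belong to $\cup_{n \geq 0} \efont^{1/p^n}$.
\end{enumerate}
\end{enonce*}

In the Lubin-Tate case, $d=1$, $h=[F:\Qp]$, and $F$ is its own centralizer. This gives the following.

\begin{enonce*}{Corollary B}
Berger's theorem holds for a closed subgroup $\Gamma$ of $\OO_F^\times$ in place of $\OO_F^\times$ if and only if $\Gamma$ is open. In particular, it holds for a single nontorsion element if and only if $F=\Qp$.
\end{enonce*}

Part (1) of theorem A is a case of a result about maps between any two formal groups. Suppose that $k$ is algebraically closed. Let $D$ be the contravariant Dieudonn\'e isocrystal of $G$, whose slopes lie in $]0,1]$, and let $V=V_G$ be its dual. The elements of $\Omega^j = \Sym D \otimes \wedge^j D$ are the polynomial $j$-forms on $V$. Each $\xi$ in $\lie = \operatorname{Lie} \Gamma$ is a linear vector field on $V$, and the contraction $\iota_\xi$ commutes with $\phi$. Let $\Omega^j_\lie$ be the space of \emph{horizontal} forms, those killed by all the $\iota_\xi$. It is a direct sum of isocrystals, and we set
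\[ \kappa = \inf \{ s/j \ : \ j \geq 1 \text{ and $s$ is a slope of $\Omega^j_\lie$} \} \in \ ]0,+\infty]. \]
An element $P$ of $(\Sym D \otimes V_H)^{\phi=1}$ defines a point $P(Y)$ of $H(\et)$ (see \S\ref{secuc}), and we call such points \emph{polynomial}. Those of degree $1$ make up $\Hom(G,H)[1/p]$. Weil pairings, which also play a role in Chai and Oort's work on orbital rigidity (see \cite{C24}), are examples of degree $2$.

\begin{enonce*}{Theorem C}
Let $G$ and $H$ be formal groups over an algebraically closed field $k$, let $\Gamma$ be a closed subgroup of $\Aut(G)$ with $\kappa>1$, and let $\rho : \Gamma \to (\End(H)[1/p])^\times$ be a continuous homomorphism. Every $u \in H(\et)$ such that $u \circ \gamma = \rho(\gamma) \circ u$ for all $\gamma \in \Gamma$ is polynomial.
\end{enonce*}

If $\lie \cdot v$ spans $V$ for some $v \in V$, then $\kappa=+\infty$. This holds for any $G$ as soon as $\lie$ contains a commutative semisimple subalgebra of $\End(G)[1/p]$ of dimension $h$, for instance if $\Gamma$ is open in $\Aut(G)$. Such a $\Gamma$ contains nontorsion scalars, which force the degree to be $1$, so its perfectoid commutant lies in $\End(G)[1/p]$. We also have $\kappa>1$ if $G=\Gm^d$ and some element of $\Gamma$ has no root of unity as an eigenvalue.

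The proofs use the Fargues-Fontaine curve. There, $G$ gives a vector bundle $\cE$, of which $Y$ is a section, and we study the quotient of $\cE$ by the sections $\xi Y$ with $\xi \in \lie$. The view of such bundles as tangent spaces, whose slopes govern the geometry, comes from \cite{FS21} and \cite{IW20}. In \S\ref{secforms} we bound the slopes of this quotient in terms of $\kappa$, by an algebraization argument modelled on Bost's slope method \cite{B01}. When the slopes are $>1$, we show in \S\ref{secalm} that a function which is almost invariant under translation by $\lie Y$ is almost constant. This is done by reduction to a torus, where Colmez' Tate traces (\cite{Co08}, \S 8.2, also used in \cite{BR22}) are available. In \S\ref{seceq} we deduce that equivariant maps are differentiable, and theorem C follows by induction on the slopes. When the slopes are $\leq 1$, we construct in \S\ref{sectr} elements of $\et$ of trace $1$ and bounded size, and obtain (2) of theorem A by successive approximations in the manner of Tate and Sen.

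Two points are not settled here. We do not know if the condition $\kappa>1$ is necessary when $G$ is not simple. For $d \geq 2$, we do not claim that the element $u$ of (2) of theorem A can be chosen to be a tuple of perfectoid power series.

\section{Universal covers and vector bundles}
\label{secuc}

Let $C$ be the completion of an algebraic closure of $\et$. It is unchanged if $k$ is replaced by $\overline{k}$, and we assume that $k=\overline{k}$ until the last proof of \S\ref{seceq}. The valuation of a tuple is the minimum of the valuations of its coordinates. Sums and $p$-adic multiples of points of a formal group refer to the group law, unless we say otherwise. The number $\val(w-w')$ is the same for the group law and for coordinatewise subtraction. If $H$ is isoclinic of slope $\lambda$, there is $c \geq 1$ such that
\begin{equation}
\label{growth}
c^{-1} p^{n/\lambda} \val(w) \leq \val(p^n w) \leq c\, p^{n/\lambda} \val(w) \quad \text{for $w \in H(C)$ and $n \geq 0$.}
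\end{equation}
Indeed, isogenies change valuations by bounded factors, and $H$ is isogenous to a group on which a power of $p$ is a power of Frobenius.

The universal cover $\widetilde{H}$ is the perfectoid open unit polydisc over $C$ with the group law of $H$. A \emph{ball} is a subgroup $U = \{\val(z) \geq b\}$ of $\widetilde{H}$, with $b>0$ rational. A function on $U$ is a convergent series $f=\sum f_i z^i$ with exponents in $\ZZ[1/p]_{\geq 0}$. Its spectral valuation is
\[ v(f) = \min_i\, (\val(f_i)+b|i|) = \inf_{z \in U(C)} \val f(z), \]
where $|i|$ is the sum of the entries of $i$. We often write $U$ for $U(C)$.

Let $X$ be the Fargues-Fontaine curve of $C$, and let $B$ be the corresponding ring of periods, a domain that is functorial in $C$. For a vector bundle $\cF$ on $X$, let $\BC(\cF)$ be the sheaf $S \mapsto H^0(X_S,\cF)$ on perfectoid spaces over $C$. We rely on the following results.

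\begin{enumerate}
\item[(a)] (\cite{FF18}) The scheme $X$ is regular and noetherian of dimension $1$, with Picard group $\ZZ$, and $H^0$ takes coherent sheaves to $\Qp$-Banach spaces. There is an exact tensor functor $\cV$ from isocrystals to vector bundles, which changes the sign of the slopes, with $H^0(\cV(M)) = (M \otimes B)^{\phi=1}$. Every bundle is a sum of stable bundles $\OO(\mu)$, $\mu \in \mathbf{Q}$, and $H^0(\OO)=\Qp$. If $\mu \geq 0$, then $\OO(\mu)$ is globally generated and has $H^1=0$. If $\mu<0$, it has $H^0=0$ and $H^1 \neq 0$.
\item[(b)] (\cite{FS21}, proposition II.2.5) Let $S$ be affinoid perfectoid. Then $H^1(X_S,\OO(\mu))=0$ for $\mu>0$, and the classes in $H^1(X_S,\OO)$ vanish pro-\'etale locally. We have $\BC(\OO) = \underline{\Qp}$.
\item[(c)] (\cite{FF18}, chapter 4; \cite{SW13}; \cite{SW20}, \S 15.2) We have $\widetilde{H} = \BC(\cV(V_H))$, functorially in $H$ and $C$. The balls are bounded, and form a basis of neighborhoods of $0$ in the Banach space $H(C) = (V_H \otimes B)^{\phi=1}$. In particular $\Gmt = \BC(\OO(1))$.
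\item[(d)] (\cite{LB18}, theorem 1.2; \cite{SW20}, \S 15.2) Every homomorphism $\widetilde{G} \to \widetilde{H}$ comes from a unique map $\cV(V_G) \to \cV(V_H)$.
\end{enumerate}

Let $\cE = \cV(V)$. It has rank $h$, degree $d$ and positive slopes. We see $Y$ as an element of $G(C) = H^0(\cE) \subset V \otimes B$. If $P \in (\Sym D \otimes V_H)^{\phi=1}$, then $P(Y)$ lies in $H(C)$. It is fixed by the absolute Galois group of the complete perfect field $\et$, so $P(Y) \in H(\et)$.

We call $y \in G(C)$ \emph{generic} if $\val f(y) = \val f$ for all $f \in k\dcroc{Y}$. Then $f \mapsto f(y)$ extends to an isometric embedding $\et \to C$, and further (not uniquely) to one $C \to C$. If $y$ is generic, so are $\gamma y$ for $\gamma \in \Aut(G)$ and $y+z$ for $\val(z)>1$. Likewise, for $f \in \et$, the map $z \mapsto f(Y+z)$ is a function on the ball $\{\val(z) \geq 2\}$, with coefficients in $\et$.

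\begin{lemm}
\label{algind}
If $R \in \Sym D$ and $R(Y)=0$ in $B$, then $R=0$.
\end{lemm}

\begin{proof}
By functoriality, $R(y)=0$ for all generic $y$. Choose $z_1,\dots,z_h \in G(C)$ that form a basis of $V \otimes \operatorname{Frac}(B)$. The polynomial $R(Y+\sum t_i z_i)$ vanishes for all small $t \in \Qp^h$, so it is zero.
\end{proof}

\begin{lemm}
\label{torsor}
Let $0 \to \Lambda \otimes \OO \to \cF \to \OO(1)^N \to 0$ be exact, with $\Lambda$ a finite-dimensional $\Qp$-vector space. Let $\Lambda_0$ be a lattice of $\Lambda$, and let $W$ be an open subspace of $\BC(\cF)$ containing $\Lambda_0$. There are a ball $U' \subset \Gmt^N$ and an affinoid perfectoid $S \subset W$, containing $0$, which is a $\Lambda_0$-torsor over $U'$. For all $\eps>0$, there is an $\OO(U')$-linear projector $s : \OO(S) \to \OO(U')$ such that
\[ v(sf) \geq v(f)-\eps \quad \text{and} \quad v(sf-f) \geq \inf_{\ell \in \Lambda_0} v(\ell^* f-f) - \eps. \]
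\end{lemm}

\begin{proof}
By (b), $\BC(\cF) \to \Gmt^N$ is a $\Lambda$-torsor. Hence $\BC(\cF)/\Lambda_0 \to \Gmt^N$ is \'etale, and it has a section through $0$ over some ball $U'$. Let $S$ be the inverse image of this section. By quasi-compactness, $S \subset W$ after shrinking $U'$.

The space $S$ is the limit of the finite \'etale covers $S/p^m \Lambda_0$ of $U'$. Let $A_m$ be their rings, whose union is dense in $\OO(S)$. Choose $\alpha_m \in A_m$ of trace $1$ in $A_{m-1}$. The rings are perfect, so after taking $p$-power roots we can assume that $v(\alpha_m) \geq -\eps/2^m$. The maps $s(f) = \operatorname{Tr}_{A_m/A_0}(\alpha_1 \cdots \alpha_m f)$ on the $A_m$ are compatible and satisfy both inequalities. They extend to $\OO(S)$ by continuity.
\end{proof}

\section{Horizontal differential forms}
\label{secforms}

Let $r=\dim \Gamma$. Evaluation on the sections $\xi Y$ gives a map $\cE^\vee \to \lie^* \otimes \OO$, whose kernel we call $\cN$. We bound the slopes of $\cN$ after two lemmas.

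\begin{lemm}
\label{closed}
If the kernel $\cK$ of a map of vector bundles $\cM \to \cM'$ has slopes $\leq 0$, then $H^0(\cM) \to H^0(\cM')$ has closed image.
\end{lemm}

\begin{proof}
Let $\cI$ be the image of $\cM$. As $\cK^\vee$ is globally generated, $\cK$ embeds in some $\OO^n$. Let $\cM_1 \supset \cM$ be the pushout, an extension of $\cI$ by $\OO^n$. By left exactness, $H^0(\cM)$ is closed in $H^0(\cM_1)$ and $H^0(\cI)$ is closed in $H^0(\cM')$. The map $H^0(\cM_1) \to H^0(\cI)$ is onto with finite-dimensional kernel, so it takes closed subspaces to closed subspaces.
\end{proof}

\begin{lemm}
\label{detect}
Let $\cC$ be a complex of vector bundles in degrees $0$ and $1$ whose kernel has negative slopes, and take $o \in \HH^1(\cC \otimes \Sym^n \cE^\vee)$. If $o(z)=0$ in $\HH^1(\cC)$ for all $z \in H^0(\cE)$, then $o=0$.
\end{lemm}

\begin{proof}
Suppose first that $n=1$. Let $\cK$ and $\cK'$ be the kernel and cokernel of $\cC$. There is an exact sequence
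\[ 0 \to \Ext^1(\cE,\cK) \to \HH^1(\cC \otimes \cE^\vee) \to \Hom(\cE,\cK'), \]
and likewise with $\OO$ in place of $\cE$. Since $\cE$ is globally generated, $o$ is the class of an extension $0 \to \cK \to \cF \to \cE \to 0$. By hypothesis, $H^0(\cF) \to H^0(\cE)$ is onto. Let $\cF^+$ be the part of $\cF$ of slopes $\geq 0$. The map $\cF^+ \to \cE$ is onto on $H^0$, hence onto, and its kernel has $H^1=0$. This kernel lies in $\cK$, so it is zero and the extension splits.

For general $n$, see $o$ as a symmetric tensor. By polarization, $o(z_1,\dots,z_n)=0$ for all $z_i$. Now apply the case $n=1$ to $\cC$, $\cC \otimes \cE^\vee$, \dots, $\cC \otimes (\cE^\vee)^{\otimes (n-1)}$ in turn.
\end{proof}

\begin{prop}
\label{slopes}
The slopes of $\cN$ are $\leq -\kappa$.
\end{prop}

\begin{proof}
Assume that $\cN \neq 0$, and let $j$ and $-m$ be the rank and degree of its part of largest slope. It is enough to find a nonzero section of $\cV(\Omega^j_\lie)(m)$, since $\Omega^j_\lie$ then has a slope $\leq m$.

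Let $\cM = \wedge^j \cE^\vee \otimes \OO(m)$ and $\cM' = \lie^* \otimes \wedge^{j-1} \cE^\vee \otimes \OO(m)$. For a section $y$ of $\cE$, let $T(y) : \cM \to \cM'$ send $\omega$ to $(\xi \mapsto \iota_{\xi y} \omega)$. This is linear in $y$ and comes from a map of isocrystals. The kernel of $T(Y)$ is $\wedge^j \cN \otimes \OO(m)$. By the choice of $j$ and $m$, it is the sum of a trivial line bundle $\OO \omega_0$ and of a bundle with negative slopes.

\emph{Step 1. For each $z \in H^0(\cE)$, there is $\omega(t) \in \omega_0 + t H^0(\cM)\dcroc{t}$ killed by $T(Y+tz)$.}
On global sections, $T(Y)$ has kernel $\Qp \omega_0$, and closed image by lemma \ref{closed}. Closed subspaces of $\Qp$-Banach spaces have closed complements. Hence there is a bounded operator $A$ such that $1-AT(Y)$ is a projector onto $\Qp \omega_0$. Let $\omega(t) = \sum_{n \geq 0} (-tAT(z))^n \omega_0$. If $t \in \Qp$ is small, then $Y+tz$ is generic, and an embedding $C \to C$ sending $Y$ to $Y+tz$ takes $\omega_0$ to a nonzero $\omega'$ killed by $T(Y+tz)$. We then have $(1+tAT(z)) \omega' \in \Qp \omega_0$, so $\omega'$ is a multiple of $\omega(t)$. Therefore $T(Y+tz)\omega(t)$ vanishes for all small $t$, and hence as a power series.

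\emph{Step 2. A formal solution.}
Let $\cA = \Sym \cE^\vee$ be the algebra of functions on the total space $\mathbf{V}$ of $\cE$, let $\mathbf{z}$ be the tautological section, and let $\cA_n = \cA / \Sym^{>n} \cE^\vee$. We construct compatible line subbundles $\cL_n \subset \cM \otimes \cA_n$ killed by $T(Y+\mathbf{z})$, starting from $\cL_0 = \OO \omega_0$.

Let $\cC$ be the complex $T(Y) : \cM/\cL_0 \to \cM'$, whose kernel has negative slopes. The local lifts of $\cL_{n-1}$ to line subbundles of $\cM \otimes \cA_n$ form a torsor under $\cM/\cL_0 \otimes \Sym^n \cE^\vee$, which $T(Y+\mathbf{z})$ maps equivariantly to $\cM' \otimes \Sym^n \cE^\vee$. The obstruction to the existence of $\cL_n$ is therefore a class $o \in \HH^1(\cC \otimes \Sym^n \cE^\vee)$.

Take $z \in H^0(\cE)$ and substitute $tz$ for $\mathbf{z}$. We get the same lifting problem over $\OO[t]/t^{n+1}$, with obstruction $o(z)$. In this problem lifts are unique at each stage, because $\HH^0(\cC)=0$. Hence $\cL_{n-1}$ specializes to the line generated by $\omega(t)$, which lifts by step 1. So $o(z)=0$, and $o=0$ by lemma \ref{detect}.

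\emph{Step 3. The formal solution is rational.}
Let $K$ be the function field of $X$. Choose $c \in \ZZ$ and maps $\eta_i : \cM \to \OO(c)$ that are coordinates on $\cM$ at the generic point, with $\eta_1(\omega_0) \neq 0$. On $\varprojlim \cL_n$, the ratio $\eta_i/\eta_1$ is an element of $K\dcroc{\mathbf{z}}$. Suppose that it is not in $K(\mathbf{z})$.

Let $\lambda_1,\dots,\lambda_h$ be the slopes of $\cE$, with multiplicities. The slopes of $\cA$ are the opposites of the numbers $\sum n_l \lambda_l$ with $n_l \geq 0$. The sum $\Sigma(N)$ of the $N$ smallest of these numbers is asymptotic to a positive multiple of $N^{1+1/h}$. For infinitely many $N$, there is a summand $\cB$ of $\cA$ of rank $N$ and degree $-\Sigma(N)$. Consider the maps
\[ \cB^2 \to \cL_n^\vee(c), \qquad (P,Q) \mapsto P \eta_1 + Q \eta_i. \]
By our assumption, their kernels are zero for $n \gg 0$. These kernels filter $\cB^2$, and the $n$th graded piece embeds in $\Sym^n \cE^\vee \otimes \OO(c)$. We obtain a subsheaf of $\cA(c)$ of rank $2N$ and degree $-2\Sigma(N)$. Hence $-2\Sigma(N) \leq 2Nc - \Sigma(2N)$, which is false for large $N$.

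\emph{Step 4. Conclusion.}
By step 3, the sections of $\cM \otimes \cA$ that are proportional to $\varprojlim \cL_n$ form a saturated subsheaf of rank $1$. It is invertible since $\mathbf{V}$ is regular, and so it is the pullback of a line bundle $\OO(e)$ on $X$. This gives a map $\omega : \OO(e) \to \cM \otimes \cA$, killed by $T(Y+\mathbf{z})$, whose zero locus in $\mathbf{V}$ has codimension $\geq 2$.

In the completed local ring of $\mathbf{V}$ at a closed point of the zero section, $\omega$ is a multiple of a generator of $\varprojlim \cL_n$, which is a unimodular vector. The ideal of the zero locus is therefore principal there, and it must be the unit ideal. Hence $\omega$ restricts to an isomorphism $\OO(e) \to \cL_0$ on the zero section, and $e=0$. Now $\omega(\mathbf{z}-Y)$ is a nonzero section of $\cM \otimes \cA$ killed by $T(\mathbf{z})$, that is, a section of $\cV(\Omega^j_\lie)(m)$.
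\end{proof}

\begin{prop}
\label{kappa}
Let $G$ be simple. If $r \geq h$, then $\kappa=+\infty$. If $r<h$, then $\kappa \geq d/(h-r)$.
\end{prop}

\begin{proof}
The case $h=1$ is immediate, so let $h \geq 2$. In this proof, sheaves live on the projective space $\operatorname{Proj} \Sym D$, on which $\phi$ acts semilinearly. Let $\cF \subset V \otimes \OO(1)$ be a $\phi$-stable subsheaf of rank $i<h$ and degree $e$. Its determinant defines a $\phi$-stable line in $\wedge^i V \otimes \Sym^{i-e} D$, which is isoclinic of slope $-ed/h$. The slope of a line is an integer, so $h$ divides $e$. As $e \leq i<h$, we get $e \leq 0$.

Let $\cI$ be the saturation of the image of $\lie \otimes \OO \to V \otimes \OO(1)$, and let $i$ be its rank. If $i=h$, then $r \geq h$ and there are no nonzero horizontal $j$-forms with $j \geq 1$. Suppose that $i<h$. Then $\cI$ has degree $\leq 0$ and contains $\OO^i$, so $\cI=\OO^i$. Since $\lie \otimes_{\Qp} W(k)[1/p]$ injects into $V \otimes D$, and hence into $H^0(\cI)$, we have $r=i<h$.

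The torsion-free sheaf $\cQ = (V \otimes \OO(1))/\cI$ has rank $h-r$ and degree $h$. It is slope semistable, since otherwise the inverse image of its maximal destabilizing subsheaf would be $\phi$-stable, of rank $<h$ and of positive degree. We are in characteristic zero, so $\wedge^j \cQ$ modulo torsion is semistable of slope $jh/(h-r)$ (\cite{HL10}, \S 3.2). A nonzero horizontal $j$-form with coefficients of degree $n$ gives a nonzero map $\wedge^j \cQ \to \OO(n+j)$. Hence $n+j \geq jh/(h-r)$, and the slope $(n+j)d/h$ of $\Sym^n D \otimes \wedge^j D$ is at least $jd/(h-r)$.
\end{proof}

\begin{coro}
\label{semist}
If $G$ is simple and $r<h$, then $\cE^\vee \to \lie^* \otimes \OO$ is onto and $\cN$ is semistable of slope $-d/(h-r)$.
\end{coro}

\begin{proof}
The image has rank $\leq r$ and degree $\leq 0$, so $\cN$ has rank $\geq h-r$ and degree $\geq -d$. Its slopes are $\leq -d/(h-r)$ by propositions \ref{slopes} and \ref{kappa}. All these inequalities must then be equalities.
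\end{proof}

\section{Almost invariant functions}
\label{secalm}

A subset of $H^0(\cF)$ is called \emph{total} if no nonzero map $\cF \to \OO(1)$ kills it. For $\cF=\OO(1)^N$, this means that it is killed by no nonzero $i \in \Qp^N$. If $\kappa>1$, then $H^0(\cN(1))=0$ by proposition \ref{slopes}, so that $\lie Y \subset H^0(\cE)$ is total.

\begin{lemm}
\label{torus}
Let $U' = \{ \val(t) \geq b \}$ be a ball in $\Gmt^N$, and let $\Delta$ be a finite total set of points of valuation $\geq 2b$. There is an $m \geq 0$ with the following property. If $g \in \OO(U')$ and $v(g(t+\tau)-g(t)) \geq \beta$ for all $\tau \in \Delta$, then $v(g-g') \geq \beta-(N+1)b$ for some power series $g'$ in $t^{1/p^m}$.
\end{lemm}

\begin{proof}
Let $I = (\ZZ[1/p] \cap [0,1[)^N$, and write $(1+t)^i = \prod_l (1+t_l)^{i_l}$. The families $(t^i)_{i \in I}$ and $((1+t)^i)_{i \in I}$ are bases of the same $\mathbf{F}_p$-vector space. Hence $g = \sum_{i \in I} (1+t)^i g_i$ for unique ordinary power series $g_i \to 0$ in $\OO(U')$, and
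\[ \min v(g_i) \leq v(g) \leq \min v(g_i) + Nb. \]
The $i$th component of $g(t+\tau)-g(t)$ is
\[ ((1+\tau)^i-1)\, g_i(t+\tau) + (g_i(t+\tau)-g_i(t)). \]
It has valuation $\geq \beta-Nb$, and its second term has valuation $\geq v(g_i)+b$.

As $\Delta$ is total, the function $i \mapsto \min_{\tau \in \Delta} \val((1+\tau)^i-1)$ is bounded on the compact set $\Zp^N \setminus p\Zp^N$. Dividing $i$ by $p$ divides it by $p$, so it is $<b$ outside some $p^{-m}\Zp^N$. For $i \notin p^{-m}\Zp^N$ and a suitable $\tau$, the first term therefore dominates, and $v(g_i) \geq \beta-(N+1)b$. We take for $g'$ the sum of the remaining terms of $g$.
\end{proof}

\begin{lemm}
\label{cover}
Let $\Lambda \subset H^0(\cE)$ be a finite-dimensional total subspace. There are an exact sequence $0 \to \Lambda \otimes \OO \to \cF \xrightarrow{\pi} \OO(1)^N \to 0$ and a map $\psi : \cF \to \cE$ extending $\Lambda \otimes \OO \to \cE$, such that $H^0(\psi)$ is onto and $\pi(\ker H^0(\psi))$ contains a finite total set.
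\end{lemm}

\begin{proof}
Let $\cC$ be the cone of $\Lambda \otimes \OO \to \cE$, so that $\HH^0(\cC) = H^0(\cE)/\Lambda$. As $X$ is a regular curve, $\cC$ is the sum of its shifted cohomology sheaves. Since $\Lambda$ is total, $\cC$ is thus a sum of bundles $\OO(\mu)$ with $\mu>1$, of cyclic torsion sheaves, and of $\cK[1]$ for a vector bundle $\cK$.

Call an object of the derived category \emph{covered} if it receives a map that is onto on $\HH^0$ from a finite sum of bundles $\OO(1+1/n)$. We check that each summand of $\cC$ is covered. Write $\mu=a/n$ in lowest terms, with $a \geq n+1$. On the curve attached to the unramified extension of $\Qp$ of degree $n$, two independent sections of $\OO(1)$ give exact sequences $0 \to \OO(l-1) \to \OO(l)^2 \to \OO(l+1) \to 0$, which are exact on $H^0$ for $l \geq 1$. Taking $n+1 \leq l <a$ and pushing forward to $X$, we see that $\OO(\mu)$ is covered. A cyclic torsion sheaf of length $l$ is the cokernel of a map $\OO(1) \to \OO(l+1)$, so it is covered. Finally, the map from the torsion sheaf $\cK(l)/\cK$ to $\cK[1]$ is onto on $\HH^0$ for $l \gg 0$.

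Next, let $\tau \in H^0(\OO(1))^{n+1}$ have $\Qp$-linearly independent coordinates. Then $\OO(1)^{n+1}/\OO \tau$ is a bundle of rank $n$ and degree $n+1$ with no nonzero map to $\OO(1)$. Its slopes are $>1$, so it is $\OO(1+1/n)$. We therefore have a map $\OO(1)^N \to \cC$ that is onto on $\HH^0$ and kills a finite total set. Pulling back the triangle $\Lambda \otimes \OO \to \cE \to \cC$ gives $\cF$ and $\psi$. They have the required properties, since $H^0(\cF)$ is the fiber product of $H^0(\cE)$ and $H^0(\OO(1))^N$ over $\HH^0(\cC)$.
\end{proof}

\begin{prop}
\label{keyest}
Let $\Lambda \subset G(C)$ be a finite-dimensional total subspace, and let $U \subset \widetilde{G}$ be a ball. There is an $n_0 \geq 1$ with the following property. If $\alpha \leq \beta$, and $f \in \OO(U)$ satisfies $v(f) \geq \alpha$ and $v(f(z+\ell)-f(z)) \geq \beta$ for all $\ell \in \Lambda \cap U$, then
\[ \val(f(z)-f(0)) \geq (\alpha+2\beta)/3 \quad \text{for all $z \in p^{n_0} U$.} \]
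\end{prop}

\begin{proof}
Take $\cF$, $\pi$ and $\psi$ as in lemma \ref{cover}. Lemma \ref{torsor}, with $\Lambda_0 = \Lambda \cap U$, $W=\psi^{-1}(U)$ and $\eps=1$, gives $U' = \{\val(t) \geq b\}$, $S$ and $s$. We have
\[ S(C) = \{ w \in H^0(\cF) : \pi(w) \in U', \ \psi(w) \in U \}, \]
because both sides meet each fiber of $\pi$ over $U'$ in one orbit of $\Lambda_0$. Choose a finite total set $\Delta \subset \pi(\ker H^0(\psi))$, scaled so that its points have valuation $\geq 2b$, and let $m$ be given by lemma \ref{torus}. Let $c=1+(N+1)b$ and $\beta_1=3pc+1$, and let $U''$ be the ball $\{\val(t) \geq b+p^m \beta_1\}$. By the open mapping theorem, $\psi(S(C) \cap \pi^{-1}(U''))$ contains some $p^{n_0}U$.

Now take $f$ as in the statement. The case $\alpha=\beta$ is trivial. Otherwise, we can replace $f$ by $a f^{p^l}$ with $a \in C^\times$ and $l \in \ZZ$, and assume that $0 \leq \alpha \leq 1$ and $3c \leq \beta-\alpha \leq 3pc$. Let $g=s(f \circ \psi)$, so that $v(g \circ \pi - f \circ \psi) \geq \beta-1$ on $S$. Each $\tau \in \Delta$ has a lift in $\ker \psi$, and translation by this lift preserves both $S(C)$ and $f \circ \psi$. Hence $v(g(t+\tau)-g(t)) \geq \beta-1$.

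By lemma \ref{torus}, there is a series $g'$ in $t^{1/p^m}$ with $v(g' \circ \pi - f \circ \psi) \geq \beta-c$. In particular $v(g') \geq 0$, so that $\val(g'(t)-g'(0)) \geq \beta_1 \geq \beta$ for $t \in U''$. For $z \in p^{n_0}U$, we get $\val(f(z)-f(0)) \geq \beta-c \geq (\alpha+2\beta)/3$.
\end{proof}

\section{Equivariant maps}
\label{seceq}

We assume in this section that $\kappa>1$. Let $U=\{\val(z) \geq 2\} \subset \widetilde{G}$, and let $n_0$ be given by proposition \ref{keyest} for $\Lambda = \lie Y$. Let $\lie_1$ be the lattice of those $\xi \in \lie$ such that $\xi Y \in U$. Expanding the exponential, we find an integer $c \geq 0$ such that for $n \gg 0$, $\xi \in \lie_1$ and $z \in U$, we have $\exp(p^n \xi) \in \Gamma$ and
\begin{equation}
\label{transl}
\exp(p^n \xi)(Y+p^n z) \in Y + p^n(z+\xi Y) + p^{2n-c} U.
\end{equation}
For $f \in \et$ and $n \gg 0$, let
\[ \mu_f(n) = \inf_{z \in U} \val(f(Y+p^n z)-f), \qquad \nu_f(n) = \inf_{\xi \in \lie_1} \val(f \circ \exp(p^n \xi)-f). \]
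Both are nondecreasing in $n$, and $\mu_f(n) \to +\infty$. The number $\mu_f(n)$ can be read off the coefficients of a series in $z$. Replacing $Y$ by another generic point applies an isometry to these coefficients. Therefore
\begin{equation}
\label{unif}
\val(f(y+p^n z)-f(y)) \geq \mu_f(n) \quad \text{for all generic $y$ and all $z \in U$.}
\end{equation}

\begin{prop}
\label{regul}
For $n \gg 0$, we have $\mu_f(n+n_0) \geq \nu_f(n)/2$ for all $f \in \et$ with $\val(f) \geq 0$.
\end{prop}

\begin{proof}
Take $n \geq c+2n_0$, large enough for \eqref{transl}, and a real number $N$ with $0 \leq N \leq \nu_f(n)$. Let $m_i = \min(N,\mu_f(n+in_0))$. This sequence is nonnegative, nondecreasing and eventually equal to $N$.

Fix $i \geq 0$, and let $l=n+in_0$ and $g(z) = f(Y+p^l z)-f$, so that $v(g) \geq m_i$. For $\xi \in \lie_1$ and $z \in U$, write $\gamma=\exp(p^l \xi)$ and $y=Y+p^l z$. Then
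\[ g(z+\xi Y)-g(z) = \big(f(y+p^l \xi Y) - f(\gamma y)\big) + \big(f(\gamma y)-f(y)\big). \]
By \eqref{transl} and \eqref{unif}, the first term has valuation $\geq \mu_f(2l-c) \geq m_{i+2}$. The second has valuation $\geq \nu_f(l) \geq N$. Proposition \ref{keyest} gives $m_{i+1} \geq (m_i+2m_{i+2})/3$, that is, $m_{i+2}-m_{i+1} \leq (m_{i+1}-m_i)/2$. Summing the differences, we get $N-m_1 \leq m_1-m_0 \leq m_1$.
\end{proof}

\begin{coro}
\label{invar}
An element of $\et$ that is fixed by an open subgroup of $\Gamma$ belongs to $k$.
\end{coro}

\begin{proof}
Let $f$ be such an element. We can assume that $\val(f) \geq 0$. By proposition \ref{regul}, $f(y)=f$ for all $y$ close to $Y$. Hence the series $f(Y_1+w_1,\dots,Y_d+w_d)$ in $w$, formed with ordinary sums, is constant.

Let $I=(\ZZ[1/p] \cap [0,1[)^d$. The $Y^i$ with $i \in I$ are an orthogonal basis of $\et$ over $\efont$, so we can write $f=\sum Y^i f_i$. For $j \in I$, the coefficient of $w^j$ in the above series is $\sum_i \binom{i}{j} Y^{i-j} f_i$, where $\binom{i}{j} \in \mathbf{F}_p$ is the coefficient of $w^j$ in $(1+w)^i$. The exponents $i-j$ that occur are distinct elements of $I$, and $\binom{j}{j}=1$. So $f_j=0$ for $j \neq 0$, and $f \in \efont$. The same holds for every $f^{1/p^n}$, and $\cap_n \efont^{p^n}=k$.
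\end{proof}

For $d=1$ and the group of elements of reduced norm $1$, the invariants, and indeed all the cohomology groups, are computed in \cite{BMR26}.

\begin{prop}
\label{deriv}
Let $H$, $\rho$ and $u$ be as in theorem C, with $H$ isoclinic. For all $z \in G(C)$, the limit
\[ u'(z) = \lim_{n \to +\infty} p^{-n} (u(Y+p^n z)-u) \]
exists in $H(C)$. The map $u'$ comes from an element of $(D \otimes V_H \otimes B)^{\phi=1}$, and $u'(\xi Y) = d\rho(\xi) u$ for all $\xi \in \lie$.
\end{prop}

\begin{proof}
We write $\bigO(p^n)$ for an element of $p^n Z$, where $Z$ is a bounded subset of $H(C)$ that does not depend on the variables. If $\lambda$ is the slope of $H$, then by \eqref{growth} this means that the valuation is at least a fixed positive multiple of $p^{n/\lambda}$.

The map $\rho$ is analytic, so $u \circ \exp(p^n \xi) - u = \bigO(p^n)$ for $\xi \in \lie_1$. Proposition \ref{regul} and \eqref{unif}, applied to the coordinates of $u$, give
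\begin{equation}
\label{lip}
u(y+p^n z)-u(y) = \bigO(p^n) \quad \text{for $y$ generic and $z \in U$.}
\end{equation}
Let $u_n(z) = p^{-n}(u(Y+p^n z)-u)$, a morphism $p^{-n}U \to \widetilde{H}$. Take $z \in U$ and $\xi \in \lie_1$, and let $y=Y+p^n z$. By \eqref{transl} and \eqref{lip},
\[ u(y+p^n \xi Y) = \rho(\exp(p^n \xi))\, u(y) + \bigO(p^{2n}) = u(y) + p^n d\rho(\xi) u + \bigO(p^{2n}). \]
In other words,
\begin{equation}
\label{almlin}
u_n(z+\xi Y) - u_n(z) = d\rho(\xi) u + \bigO(p^n).
\end{equation}
The map $u_{n+1}-u_n$ is thus invariant under $\Lambda \cap U$ up to $\bigO(p^n)$, and it vanishes at $0$. Proposition \ref{keyest}, applied to its coordinates with $\alpha=0$, shows that $u_{n+1}-u_n = \bigO(p^n)$ on $p^{n_0}U$. Since $u_n(pz) = p u_{n+1}(z)$, the $u_n$ converge uniformly on every ball, to a morphism $u' : \widetilde{G} \to \widetilde{H}$ with $u'(pz)=pu'(z)$.

By \eqref{almlin} and homogeneity, $u'(z+\xi Y) = u'(z)+d\rho(\xi)u$ for all $z$ and all $\xi \in \lie$. For any $z' \in G(C)$, the map $z \mapsto u'(z+z')-u'(z)$ is therefore invariant under $\Lambda$. It is constant on $p^{n_0}U$ by proposition \ref{keyest}. By homogeneity again, $u'$ is additive, and we conclude by (d).
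\end{proof}

\begin{proof}[Proof of theorem C]
Call $(\sigma,\gamma)$ a \emph{pair} if $\sigma$ is an isometric $k$-automorphism of $C$, $\gamma \in \Gamma$ and $\sigma(Y)=\gamma Y$. Every $\gamma$ belongs to a pair. We prove the following statement, which contains the theorem.

\emph{Let $M$ be an isocrystal with slopes $\geq -1$, and let $\rho : \Gamma \to \Aut(M)$ be continuous. If $u \in (M \otimes B)^{\phi=1}$ and $\sigma(u)=\rho(\gamma)u$ for all pairs, then $u=P(Y)$ for some $P \in (\Sym D \otimes M)^{\phi=1}$.}

If the slopes of $M$ are $\geq 0$, then $u \in M^{\phi=1}$ by (a). Tensoring with $D$ raises the smallest slope by a fixed positive amount. By induction, we can therefore assume the statement for $D \otimes M$. We can also assume that $M$ is isoclinic of negative slope. Then $M=V_H$ for a formal group $H$, and the pairs with $\gamma=1$ show that $u \in H(\et)$.

Let $u'$ be as in proposition \ref{deriv}. For a pair $(\sigma,\gamma)$ and $z \in U$, we have
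\[ \sigma(u(Y+z)) = u(\gamma Y + \sigma z) = \rho(\gamma)\, u(Y+\gamma^{-1} \sigma z). \]
Hence $\sigma(u') = \rho(\gamma) u' \gamma^{-1}$. By induction, $u'=Q(Y)$ for a form $Q \in (\Omega^1 \otimes M)^{\phi=1}$, and $\gamma^* Q = \rho(\gamma) Q$ by lemma \ref{algind}. Differentiating in $\gamma$, we get
\[ \iota_\xi\, dQ + d\, \iota_\xi Q = d\rho(\xi) Q \quad \text{for $\xi \in \lie$.} \]
On the other hand, the identity $(\iota_\xi Q)(y) = d\rho(\xi) u(y)$ holds for $y=Y$ by proposition \ref{deriv}, and hence for all generic $y$. We differentiate it at $Y$ in every direction $z \in G(C)$. By lemma \ref{algind}, this gives $d\, \iota_\xi Q = d\rho(\xi) Q$. Therefore $dQ \in (\Omega^2_\lie \otimes M)^{\phi=1}$. The slopes of $\Omega^2_\lie \otimes M$ are $\geq 2\kappa-1>0$, so $dQ=0$.

Let $P \in \Sym D \otimes M$ be the unique polynomial such that $dP=Q$ and $P(0)=0$. By uniqueness, $\phi(P)=P$ and $\gamma^* P = \rho(\gamma) P$, so that $d\rho(\xi) P = \iota_\xi Q$. The element $w=u-P(Y)$ of $H(\et)$ is then equivariant and killed by $d\rho(\lie)$. Its coordinates are fixed by an open subgroup of $\Gamma$ and have positive valuation. By corollary \ref{invar}, $w=0$.
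\end{proof}

\begin{proof}[Proof of (1) of theorem A]
Here $k$ is any perfect field. Let $u$ be in the perfectoid commutant. Since $r>h-d$, proposition \ref{kappa} gives $\kappa>1$, and $u$ is polynomial over $\overline{k}$ by theorem C. The isocrystal $\Sym^n D \otimes V$ has slope $(n-1)d/h$, so only the degree $n=1$ occurs. Some $p^m u$ is therefore an endomorphism of $G$ over $\overline{k}$. It is fixed by $\Gal(\overline{k}/k)$, so $u \in \End(G)[1/p]$.
\end{proof}

\section{Traces for small groups}
\label{sectr}

In this section $k$ is perfect, $G$ is simple and $r \leq h-d$. We let $\Gamma$ act on $\et$ by $\gamma(f) = f \circ \gamma^{-1}$. Let $\Gamma_n = \Gamma \cap (1+p^n \End(G))$, and let $\xi_1,\dots,\xi_r$ be a basis of $\lie \cap \End(G)$. For $n \gg 0$, the group $\Gamma_n$ consists of the elements $\gamma_{n,c} = \exp(p^n \sum c_j \xi_j)$ with $c \in \Zp^r$, and those with $c \in \{0,\dots,p-1\}^r$ represent $\Gamma_n/\Gamma_{n+1}$. We write $f \equiv_N f'$ if $f-f'$ has valuation $\geq N$.

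\begin{prop}
\label{onestep}
For $n \gg 0$, there are $\beta_n \in \et$ and $\eps_n \geq 0$, with $\sum \eps_n < +\infty$, such that $\val(\beta_n) \geq -\eps_n$ and
\[ \gamma(\beta_n) \equiv_3 \beta_n \text{ for $\gamma \in \Gamma_{n+1}$}, \qquad \sum_{\gamma \in \Gamma_n/\Gamma_{n+1}} \gamma(\beta_n) \equiv_3 1. \]
\end{prop}

\begin{proof}
If $r=0$, take $\beta_n=1$. Otherwise $\lambda=d/h<1$. Choose $\eta$ with $0<\eta<\lambda$ and $1+\eta<1/\lambda$, and let $N_n=p^{n(1+\eta)}$. Throughout, $n$ is large. By \eqref{growth}, $\Gamma_n$ acts trivially on $\OO_\efont$ modulo elements of valuation $\geq N_n$.

\emph{Step 1. A family of characters.}
Corollary \ref{semist} gives an exact sequence
\[ 0 \to \cN(1) \to \cE^\vee(1) \to \OO(1)^r \to 0, \]
where $\cN(1)$ is semistable of slope $\geq 0$. If this slope is $0$, then $\cN(1)$ is trivial, and we take $S \to U'$ as in lemma \ref{torsor}. If it is positive, we let $S=U'$ be any ball in $\Gmt^r$ and use (b). In both cases, the tautological point $t$ of $U' = \{\val(t) \geq b\}$ lifts to a section of $\cE^\vee(1)$ on $X_S$. This section is a family of characters
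\[ \chi(z) = 1 + \sum_{i \neq 0} a_i z^i, \qquad \chi(z+z') = \chi(z)\chi(z'), \qquad \chi(\xi_j Y) = 1+t_j. \]
Here $\chi$ belongs to the ring $R$ of functions on $\widetilde{G} \times S$ that are bounded by $1$, so that $a_i \in \OO(S)$ and $v(a_i) \geq 0$.

On $\{\val(z) \geq 1\} \times S$, we have $v(\chi-1) \geq c_1$ for some $c_1>0$. Since $\chi(pz)=\chi(z)^p$, \eqref{growth} gives $c_2>0$ such that $v(\chi-1) \geq c_2 p^{n\lambda}$ on $\{\val(z) \geq p^n\} \times S$. Hence $v(a_i) \geq c_2 p^{n\lambda}-d$ if $p^n |i| < d$. If $p^n |i| \geq d$, then $z^{p^n i}$ is divisible by some $z_l$. Let $R_n$ be the ideal of those elements of $R$ whose coefficients have valuation $\geq N_n$. We have shown that
\begin{equation}
\label{chitriv}
\chi(z)^{p^n} \in 1 + (z_1,\dots,z_d) R + R_n.
\end{equation}

Now call the variable $y$, and let $g(y) = \chi(y-Y) \in R$. Let $J$ be the ideal of $R$ generated by the ordinary differences $y_l-Y_l$. Take $\gamma=\gamma_{n,c}$ and write $\gamma=1+p^n \xi$, where $\xi = \sum c_j \xi_j + p^{n-1} \xi'$ with $\xi' \in \End(G)$. Then
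\[ g(\gamma y) = g(y) \cdot \chi(\xi(y-Y))^{p^n} \cdot (1+t)^{p^n c} \cdot \chi(\xi' Y)^{p^{2n-1}}. \]
The coordinates of $\xi(y-Y)$ are ordinary power series in $y$ that vanish at $Y$, so they lie in $J$. By \eqref{chitriv}, the second factor is in $1+J+R_n$. The last factor is in $1+R_n$, since $c_1 p^{2n-1} \geq N_n$. Therefore
\begin{equation}
\label{quasi}
g(\gamma_{n,c}\, y) \equiv (1+t)^{p^n c} g(y) \mod{J+R_n}.
\end{equation}

\emph{Step 2. Descent to $\et$.}
Fix $0<\eps<c_1$, and let $s : \OO(S) \to \OO(U')$ be the projector of lemma \ref{torsor} (the identity if $S=U'$). The field $\efont$ is complete and discretely valued, so the Hahn-Banach theorem provides an $\efont$-linear projector $\Pi : C \to \efont$ that does not decrease valuations. We let $\Pi$, as well as substitution by $\gamma$, act on series in $t$ through their coefficients. Define
\[ \Phi : R \to \OO(U'), \qquad \Phi\Big(\sum b_i y^i\Big) = \sum \Pi(s(b_i))\, Y^i. \]
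The values of $\Phi$ have coefficients in $\et$, and $v(\Phi(\sum b_i y^i)) \geq \min (v(b_i)+|i|)-\eps$. The map $\Phi$ commutes with multiplication by $(1+t)^{p^n c}$. It kills $J$, because $\Phi(y_l f) = Y_l \Phi(f) = \Phi(Y_l f)$. For $\gamma \in \Gamma_n$ and $f=\sum b_i y^i$, we have
\[ \Phi(f(\gamma y)) = \sum \Pi(s(b_i)) \, (\gamma Y)^i \equiv_{N_n-\eps} \Phi(f) \circ \gamma, \]
since the $\Pi(s(b_i))$ have coefficients in $\efont$, and $\val(a \circ \gamma - a) \geq \val(a)+N_n$ for $a \in \efont$ by \eqref{growth}.

Let $\Theta = \Phi(g) = \sum \theta_i t^i$. Then $v(\Theta-1) \geq c_1-\eps>0$, and \eqref{quasi} gives
\begin{equation}
\label{theta}
\Theta \circ \gamma_{n,c} \equiv_{N_n-\eps} (1+t)^{p^n c}\, \Theta.
\end{equation}
The constant term $\theta_0$ is a unit, and \eqref{theta} shows that it is invariant to the same precision. After dividing $\Theta$ by $\theta_0$, we can assume that $\theta_0=1$.

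\emph{Step 3. Extraction of a coefficient.}
Let $i=((p-1)p^n,\dots,(p-1)p^n)$, so that $\val(\theta_i) \geq -brp^{n+1}$. Let $N'_n = N_n-\eps-brp^{n+1}$. If $c \in p\Zp^r$, then $(1+t)^{p^n c}$ is a series in the $t_j^{p^{n+1}}$ with constant term $1$. By \eqref{theta}, we get $\theta_i \circ \gamma \equiv_{N'_n} \theta_i$ for $\gamma \in \Gamma_{n+1}$. The sum of the $(1+t)^{p^n c}$ over $c \in \{0,\dots,p-1\}^r$ is $t^i$, so \eqref{theta} also gives $\sum_c \theta_i \circ \gamma_{n,c} \equiv_{N'_n} \theta_0 = 1$.

Let $e_n = \lceil n(1+\eta/2) \rceil$ and $\beta_n = \theta_i^{1/p^{e_n}}$. Then $N'_n/p^{e_n} \to +\infty$, and the numbers $\eps_n = brp^{n+1-e_n}$ are summable.
\end{proof}

We say that an open subgroup $\Gamma'$ of $\Gamma$ \emph{has bounded traces} if for all $m \gg 0$, there is an $\alpha \in \et$ such that
\[ \val(\alpha) \geq -1, \qquad \gamma(\alpha) \equiv_2 \alpha \text{ for $\gamma \in \Gamma_m$}, \qquad \sum_{\gamma \in \Gamma'/\Gamma_m} \gamma(\alpha) \equiv_2 1. \]
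The group $\Gamma_n$ has bounded traces once $\sum_{l \geq n} \eps_l \leq 1$. Indeed, take $\alpha = \beta_n \cdots \beta_{m-1}$, and sum successively over $\Gamma_{m-1}/\Gamma_m$, \dots, $\Gamma_n/\Gamma_{n+1}$.

In the next lemma, either $H=\Ga$ and $\gamma * w = w \circ \gamma^{-1}$, or $H=G$ and $\gamma * w = \gamma \circ w \circ \gamma^{-1}$. We let $\gamma \cdot w$ be the semilinear part of this action, namely $w \circ \gamma^{-1}$ in the first case, and $w \circ \gamma^{-1}$ multiplied by the Jacobian matrix of $\gamma$ at $0$ in the second. On points of valuation $\geq \delta$, the two actions agree modulo valuation $2\delta$, and so do the group law $+_H$ and the ordinary sum $+$.

\begin{lemm}
\label{approx}
Suppose that $\Gamma'$ has bounded traces. If $\delta \geq 4$ and $w \in H(\et)$ satisfies $\gamma * w \equiv_\delta w$ for all $\gamma \in \Gamma'$, then $w \equiv_{\delta-1} w'$ for some $w' \in H(\et)$ that is fixed by $\Gamma'$.
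\end{lemm}

\begin{proof}
Let $c_\gamma = \gamma * w -_H w$. We have $c_{\gamma\gamma'} \equiv_{2\delta} c_\gamma + \gamma \cdot c_{\gamma'}$. Choose $m$ such that $\val(c_\gamma) \geq \delta+3$ for $\gamma \in \Gamma_m$, take $\alpha$ as above, and let $x = \sum_{\gamma' \in \Gamma'/\Gamma_m} \gamma'(\alpha)\, c_{\gamma'}$. Then $\val(x) \geq \delta-1$, and modulo valuation $\delta+2$ the sum does not depend on the representatives. For $\gamma \in \Gamma'$, we get
\[ \gamma \cdot x \equiv_{\delta+2} \sum_{\gamma'} \gamma\gamma'(\alpha)\, (c_{\gamma\gamma'}-c_\gamma) \equiv_{\delta+2} x-c_\gamma. \]
As $2(\delta-1) \geq \delta+2$, the point $w +_H x$ satisfies the hypothesis with $\delta+2$ in place of $\delta$. We iterate and pass to the limit.
\end{proof}

\begin{prop}
\label{dense}
The field $L_\infty = \cup_n \et^{\Gamma_n}$ is dense in $\et$, and is a Galois extension of $L=\et^\Gamma$ with group $\Gamma$. The group $\Gamma$ has bounded traces.
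\end{prop}

\begin{proof}
Density follows from the continuity of the action and from lemma \ref{approx}, applied with $H=\Ga$ and $\Gamma'=\Gamma_n$ for $n \to +\infty$. The profinite group $\Gamma$ then acts faithfully on $L_\infty$ with open stabilizers, so $\Gamma=\Gal(L_\infty/L)$. For each $m$, some $\alpha \in \et^{\Gamma_m}$ has trace $1$ in $L$. A suitable $p$-power root of $\alpha$ has valuation $\geq -1$.
\end{proof}

For $d=1$ and $\Gamma \simeq \Zp$, this proposition can also be deduced from Wintenberger's theorem \cite{W04}.

\begin{proof}[Proof of (2) of theorem A]
The Jacobian matrix of $\gamma$ at $0$ is trivial for $\gamma \in \Gamma_1$. By proposition \ref{dense} and Hilbert's theorem 90, there is a nonzero $e \in \et^d$ such that $\gamma \cdot e=e$ for all $\gamma \in \Gamma$. Take $a \in L^\times$ such that $\delta=\val(ae) \geq 2$. Then $\gamma * (ae) \equiv_{2\delta} ae$ for all $\gamma \in \Gamma$. Lemma \ref{approx} gives an element $w$ of the perfectoid commutant with $w \equiv_{2\delta-1} ae$, so that $\val(w)=\delta$. The field $L$ is perfect, and its valuation is nontrivial since $L_\infty/L$ is algebraic. The possible values of $\delta$ are therefore dense in $[2,+\infty[$.

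Let $Z$ be the group of elements of valuation $\geq 2$ of the perfectoid commutant. It is a complete metric group. Let $Z_n$ be the closed subgroup of those elements whose coordinates lie in $\efont^{1/p^n}$. The valuations of the nonzero elements of $Z_n$ are in $p^{-n}\ZZ$, so $Z_n$ is not open in $Z$ by the previous paragraph. By Baire's theorem, there is a $w \in Z$ outside $\cup_n Z_n$. The element $u = Y +_G w$ has the required properties.
\end{proof}

\begin{thebibliography}{BMR$^+$26}

\bibitem[BMR$^+$26]{BMR26}
{\scshape T.~Barthel, L.~Mann, R.~Ray, T.~Schlank, A.~Senger, J.~Weinstein \& X.~Zhou} -- ``On the chromatic splitting conjecture in coheight $1$'', preprint, 2026, arXiv:2611.27879.

\bibitem[Ber22]{B22}
{\scshape L.~Berger} -- ``The perfectoid commutant of Lubin-Tate power series'', preprint, 2022, arXiv:2202.02020.

\bibitem[BR22]{BR22}
{\scshape L.~Berger \& S.~Rozensztajn} -- ``Decompletion of cyclotomic perfectoid fields in positive characteristic'', \emph{Ann. H. Lebesgue} \textbf{5} (2022), arXiv:2201.09688.

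\bibitem[BR25]{BR25}
{\scshape L.~Berger \& S.~Rozensztajn} -- ``Super-H\"older vectors and the field of norms'', \emph{Algebra Number Theory} \textbf{19} (2025), arXiv:2209.02572.

\bibitem[Bos01]{B01}
{\scshape J.-B. Bost} -- ``Algebraic leaves of algebraic foliations over number fields'', \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{93} (2001), p.~161--221.

\bibitem[Cha08]{C08}
{\scshape C.-L. Chai} -- ``A rigidity result for $p$-divisible formal groups'', \emph{Asian J. Math.} \textbf{12} (2008), p.~193--202.

\bibitem[Cha24]{C24}
{\scshape C.-L. Chai} -- ``Tate-linear formal varieties'', \emph{Taiwanese J. Math.} \textbf{28} (2024), p.~211--248.

\bibitem[Col08]{Co08}
{\scshape P.~Colmez} -- ``Espaces vectoriels de dimension finie et repr\'esentations de de Rham'', \emph{Ast\'erisque} \textbf{319} (2008), p.~117--186.

\bibitem[FF18]{FF18}
{\scshape L.~Fargues \& J.-M. Fontaine} -- \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406}, 2018.

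\bibitem[FS21]{FS21}
{\scshape L.~Fargues \& P.~Scholze} -- ``Geometrization of the local Langlands correspondence'', 2021, arXiv:2102.13459.

\bibitem[HL10]{HL10}
{\scshape D.~Huybrechts \& M.~Lehn} -- \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem[IW20]{IW20}
{\scshape A.~Ivanov \& J.~Weinstein} -- ``The smooth locus in infinite-level Rapoport-Zink spaces'', \emph{Compos. Math.} \textbf{156} (2020), arXiv:1903.04588.

\bibitem[LB18]{LB18}
{\scshape A.-C. Le Bras} -- ``Espaces de Banach-Colmez et faisceaux coh\'erents sur la courbe de Fargues-Fontaine'', \emph{Duke Math. J.} \textbf{167} (2018), p.~3455--3532.

\bibitem[LS07]{LS07}
{\scshape J.~Lubin \& G.~Sarkis} -- ``Extrinsic properties of automorphism groups of formal groups'', \emph{J. Algebra} \textbf{315} (2007), p.~874--884.

\bibitem[SW13]{SW13}
{\scshape P.~Scholze \& J.~Weinstein} -- ``Moduli of $p$-divisible groups'', \emph{Camb. J. Math.} \textbf{1} (2013), p.~145--237.

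\bibitem[SW20]{SW20}
{\scshape P.~Scholze \& J.~Weinstein} -- \emph{Berkeley lectures on $p$-adic geometry}, Annals of Mathematics Studies \textbf{207}, Princeton University Press, 2020.

\bibitem[Win04]{W04}
{\scshape J.-P. Wintenberger} -- ``Automorphismes des corps locaux de caract\'eristique $p$'', \emph{J. Th\'eor. Nombres Bordeaux} \textbf{16} (2004), p.~429--456.

\end{thebibliography}
\end{document}
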